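\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\mc{\mathcal}
\def\p{\partial}
\def\n{\noindent}
\def\fkz{\mathfrak z}
\def\CHART{\mathsf U}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Maximum principles and curvature estimates\\ on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Chen, Li and Sheng for the Ricci tensor of a toric surface near a divisor. It consists of two applications of the maximum principle together with linear elliptic regularity. It also bounds the full curvature tensor, and it does not need their convexity hypothesis on the edge.
\end{abstract}

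\tableofcontents
\bigskip

Prescribing the scalar curvature of a toric K\"ahler metric amounts to solving the Abreu equation on a Delzant polytope. In complex dimension two, Donaldson \cite{D} settled the case of constant scalar curvature, and Chen, Li and Sheng \cite{CLS1,CLS2} treated prescribed functions that do not vanish identically on any edge. Their boundary regularity rests on the main theorem of \cite{CLS1} (Theorem 7.1 there). It bounds the Ricci tensor and two of its derivatives on a geodesic ball centered on a divisor, with the weight $(W/\max W)^{1/2}$, where $W$ is the determinant of the complex Hessian of the potential.

The proof in \cite{CLS1} is a blow-up argument. It draws on Bernstein theorems from affine geometry, the Caffarelli--Guti\'errez theory, the Alexandrov--Pogorelov theorem, a uniform control of the sections of the potential, and several convergence theorems. The same method was applied to toric bundles in \cite{CHLLS}. The existence problem has since been treated in all dimensions by global methods \cite{CC,LLS}, but we know of no different proof of this local estimate.

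In this paper we prove the estimate directly (cf.\;Theorem \ref{main}), without any of these tools and without passing to a limit. The new point is to use the Killing field $X$ that rotates the divisor. It has no zeros over the interior of the edge or of the polygon. If $W$ were constant, then $|X|^{-2}$ would be a positive harmonic function on a Ricci-flat manifold. On a very large ball it would be almost constant, so $X$ would be almost parallel. In complex dimension two this forces the curvature to be small.

To turn this picture into a proof, we let $\Lambda$ measure the weighted maximum of the curvature, of $\nabla\log W$ and of $\nabla\log|X|$. This number defines a length scale at each point (\S\ref{s3}). Two differential relations (\S\ref{s2}) show that, at this scale, all three quantities are bounded by a negative power of $\Lambda$ (\S\ref{s4}). Hence $\Lambda$ is bounded (\S\ref{s5}).

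Several ingredients are borrowed. The weight, the computation in Lemma \ref{lemI}, and the observation that $W$ is almost constant at the scale of the curvature come from \cite[\S5--\S7]{CLS1}; a similar computation appears in \cite{CC}. We prove these facts again in a shorter form, using Bernstein's classical auxiliary function. The harmonicity of $|X|^{-2}$ underlies the Gibbons--Hawking ansatz \cite{GH}. Proposition \ref{propE} is modeled on the gradient estimate of Cheng and Yau \cite{CY}, and the cut locus is handled by Calabi's device \cite{Ca}. Weber \cite{W} proved, by integral methods, that a complete Ricci-flat four-manifold with a nowhere zero Killing field is flat, and proposed this as a way to exclude blow-up limits. We do not use his theorem, but it is the global counterpart of our second step.

\section{Toric K\"ahler metrics along an edge}\label{s1}

In this section we fix the notation, which is mostly that of \cite{CLS1}, and state the standard results that will be quoted.

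\subsection{The chart and the basic equations}

Let $\Delta=\{l_i>0\}\subset\mathbb R^2$ be an open Delzant polygon, $M$ its toric surface, and $v=\sum l_i\log l_i$. The class $\mc C^\infty(\Delta,v)$ consists of the symplectic potentials of smooth invariant K\"ahler metrics on $M$; these are strictly convex functions $u$ with $u-v\in C^\infty(\bar\Delta)$ (cf.\;\cite{Gu}). Fix such a $u$ and an edge $\ell$, with interior $\ell^\circ$. Choose lattice coordinates $(\xi_1,\xi_2)$ in which the defining function of $\ell$ is $\xi_1$.

Let $f(x)$ be the Legendre transform of $u$. On the open orbit, with complex coordinates $w_j=x_j+\sqrt{-1}y_j$, the metric and the moment map are
$$
g=\sum f_{jk}(dx_jdx_k+dy_jdy_k),\qquad
\tau_f=(\xi_1,\xi_2)=\Big(\frac{\p f}{\p x_1},\frac{\p f}{\p x_2}\Big).
$$
We regard $\xi_1,\xi_2$ as smooth functions on $M$. The chart
$$\CHART_\ell=\tau_f^{-1}(\Delta\cup\ell^\circ)\cong\mathbb C\times\mathbb C^*$$
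has coordinates $(z_1,w_2)$, where $z_1=e^{w_1/2}$, and it meets the divisor $Z_\ell$ in $\{z_1=0\}$. In these coordinates
$$
W=\det(f_{s\bar t})=\tfrac14e^{-x_1}\det(f_{jk})
$$
is smooth and positive on $\CHART_\ell$. Let $V$ be $\log W$ plus a constant, which will be fixed in \S\ref{s3}.

Norms, covariant derivatives and the Laplace--Beltrami operator $\square$ refer to $g$. We write $J$ for the complex structure, $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ for the curvature, and $Rm$ for the curvature tensor. The scalar curvature is $\mc S=K(\xi_1,\xi_2)$, where $K=\mc S(u)$ is the Abreu operator applied to $u$. Put
$$
\Psi=|\nabla V|^2,\qquad
\mc K=|Ric|+|\nabla Ric|^{2/3}+|\nabla^2Ric|^{1/2}.
$$
A symmetric $2$-tensor $H$ splits orthogonally into $H^\pm=\frac12(H\pm H(J\cdot,J\cdot))$. On $\CHART_\ell$ we have
\begin{equation}\label{basic}
Ric=-(\nabla^2V)^+,\qquad \square V=-\mc S,\qquad
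\square\xi_i=\la\nabla V,\nabla\xi_i\ra+\delta_{1i}.
\end{equation}
The first two are the usual K\"ahler formulas. For the third, note that on the open orbit $\square=\sum f^{jk}\p_{x_j}\p_{x_k}$ on invariant functions and $\nabla\xi_i=\p_{x_i}$. Thus $\square\xi_i=\p_{x_i}\log\det(f_{jk})=\p_{x_i}V+\delta_{1i}$, and the identity extends to $\CHART_\ell$ by continuity.

Finally,
$$X=\frac{\p}{\p y_2}=J\nabla\xi_2$$
is a real holomorphic Killing field. It generates the rotation of the factor $\mathbb C^*$, so \emph{it has no zeros in $\CHART_\ell$}.

\subsection{Standard tools}

We use the interior $W^{2,p}$ and Schauder estimates for linear elliptic equations \cite[Chapters 6 and 9]{GT}, and the following two facts about Riemannian four-manifolds.

The first is the Laplacian comparison theorem. Suppose that $q$ is not in the cut locus of $q'$, that $s=d(q',q)>0$, and that $|Rm|\le s^{-2}$ along the minimizing geodesic between them. Then $\square\, d(q',\cdot)\le C/s$ at $q$, with an absolute constant $C$.

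The second is the existence of harmonic coordinates.

\begin{theorem}[Jost--Karcher \cite{JK}]\label{JK}
There are absolute constants $r_0,C_0>0$ with the following property. Let $h$ be a smooth metric on the unit ball of $\mathbb R^4$ for which the standard coordinates are normal coordinates at $0$, and suppose that $|Rm_h|\le4$. Then there are $h$-harmonic coordinates centered at $0$, with range the Euclidean ball of radius $r_0$, in which
$$\tfrac12(\delta_{kl})\le(h_{kl})\le2(\delta_{kl}),\qquad \|h_{kl}\|_{C^{1,1/2}}\le C_0.$$
\end{theorem}

\section{Two differential relations}\label{s2}

The computations of this section are pointwise and hold on all of $\CHART_\ell$.

\subsection{Relation I: the volume density}

Put
$$\varphi=e^{V/4},\qquad P=\varphi^2\Psi.$$
By \eqref{basic},
\begin{equation}\label{phi}
\square\varphi=\frac{P}{16\varphi}-\frac14\mc S\varphi .
\end{equation}

\begin{lemma}\label{lemI}
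At every point where $P>0$,
$$
\square P\ge\frac{|\nabla P|^2}{2P}-\frac12\mc SP-2\varphi\sqrt P\,|\nabla\mc S|.
$$
\end{lemma}
{\bf Proof.} Let $Y=\nabla V$ and $H=\nabla^2V$. Then $\nabla\Psi=2HY$, and Bochner's formula with \eqref{basic} gives
$$\square\Psi=2|H|^2-2H^+(Y,Y)-2\la\nabla\mc S,Y\ra.$$
Since $P=e^{V/2}\Psi$,
\begin{align*}
\varphi^{-2}\square P&=\square\Psi+2H(Y,Y)+\tfrac14\Psi^2-\tfrac12\mc S\Psi\\
&=2|H|^2+2H^-(Y,Y)+\tfrac14\Psi^2-\tfrac12\mc S\Psi-2\la\nabla\mc S,Y\ra .
\end{align*}
The tensor $L=(dV\otimes dV)^-$ satisfies $|L|^2=\frac12\Psi^2$, $LY=\frac12\Psi Y$ and $\la H,L\ra=H^-(Y,Y)$. Therefore, with $T=H+\frac12L$,
$$
\square P=2\varphi^2|T|^2-\tfrac12\mc SP-2\varphi^2\la\nabla\mc S,Y\ra,\qquad
\nabla P=2\varphi^2\,TY .
$$
The second identity gives $|\nabla P|^2\le4P\varphi^2|T|^2$. Insert this in the first. $\blacksquare$

\subsection{Relation II: the Killing field}

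As $|\nabla\xi_2|=|X|>0$, the following are smooth on $\CHART_\ell$:
$$
A=\log|\nabla\xi_2|^2,\qquad
\nu=\frac{\nabla\xi_2}{|\nabla\xi_2|},\qquad
E=\frac{\nabla^2\xi_2}{|\nabla\xi_2|},\qquad
t=\la\nabla V,\nu\ra .
$$
We view $E$ as a symmetric endomorphism. It commutes with $J$, because $\nabla X=J\nabla^2\xi_2$ is skew-symmetric. Its trace is $t$, by \eqref{basic}.

\begin{lemma}\label{lemII}
For every tangent vector $Y$,
\begin{equation}\label{struct}
\begin{gathered}
\nabla A=2E\nu,\qquad \nabla_Y\nu=EY-\tfrac12dA(Y)\nu,\\
\nabla_YE=-JR(Y,J\nu)-\tfrac12dA(Y)E.
\end{gathered}
\end{equation}
Moreover, with an absolute constant $C$,
\begin{align}
|E|^2&=|\nabla A|^2-t\la\nabla A,\nu\ra+\tfrac12t^2,\label{normE}\\
\square A&=|\nabla A|^2+\sigma,\qquad
\sigma:=t^2-2t\la\nabla A,\nu\ra-2Ric(\nu,\nu),\label{eqA}\\
|Rm|&\le C\big(|\nabla E|+|E|^2+|\mc S|\big).\label{RmE}
\end{align}
\end{lemma}
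{\bf Proof.} The formulas \eqref{struct} follow by differentiating the definitions. For the last one we use the identity $\nabla_Y(\nabla X)=R(Y,X)$ for Killing fields.

The complex dimension is two, so the trace-free part $E_0=E-\frac t4I$ has eigenvalues $\lambda,\lambda,-\lambda,-\lambda$ for some $\lambda$. Hence
$$|E_0|^2=4|E_0\nu|^2=|\nabla A-\tfrac t2\nu|^2.$$
Adding $|\frac t4I|^2=\frac14t^2$ gives \eqref{normE}.

Bochner's formula for a Killing field is $\frac12\square|X|^2=|\nabla X|^2-Ric(X,X)$. Dividing by $|X|^2=e^A$, we get
$$\square A+|\nabla A|^2=2|E|^2-2Ric(\nu,\nu).$$
Together with \eqref{normE}, this is \eqref{eqA}.

For \eqref{RmE}, take an orthonormal frame $\nu,J\nu,\nu',J\nu'$. By \eqref{struct} and the symmetries of a K\"ahler curvature tensor, each component of $Rm$ with an entry $\nu$ or $J\nu$ is bounded by $|\nabla E|+|E|^2$. Up to sign, the only other component is the sectional curvature of the plane spanned by $\nu'$ and $J\nu'$. It equals $\mc S/2$ minus the sum of the other five sectional curvatures of the frame. $\blacksquare$

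\section{The curvature scale and regularity}\label{s3}

From now on $D_b(p)$ is a Euclidean disk centered at $p\in\ell$, and $B=B_a(\fkz_o)$ is a closed geodesic ball in $M$. We assume that
\begin{equation}\label{hyp}
D_b(p)\cap\p\Delta\subset\ell^\circ,\qquad
\tau_f(B)\subset D_b(p),\qquad
\|K\|_{C^3(D_b(p)\cap\bar\Delta)}\le\mathsf N,
\end{equation}
where the $C^3$-norm is the Euclidean one. In particular $B\subset\CHART_\ell$. We fix
$$V=\log\frac{W}{\max_BW},$$
so that $0<\varphi\le1$ on $B$. \emph{The letter $C$ denotes positive constants that depend only on $a$, $b$ and $\mathsf N$.}

\subsection{The scale function}

Let $r=d(\fkz_o,\cdot)$ and $B^\circ=\{r<a\}$. On $B$ define
$$
\eta=\frac{a^2-r^2}{2a},\qquad \mc R=|Rm|+|\nabla V|^2+|\nabla A|^2,
$$
and
$$
\Lambda=\max\Big\{4,\ \max_B\,\eta\varphi\sqrt{\mc R}\Big\},\qquad
\rho=\frac{\eta\varphi}{\Lambda}.
$$
The number $\Lambda$ is finite because $B$ is compact. Our goal is to show that $\Lambda\le C$. Directly from the definitions, on $B^\circ$,
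\begin{equation}\label{rho}
\rho^2\mc R\le1,\qquad \frac\rho\eta=\frac\varphi\Lambda\le\frac1\Lambda,\qquad \eta\le\frac a2 .
\end{equation}

\begin{lemma}\label{scale}
Let $q\in B^\circ$.
\begin{enumerate}
\item[(i)] The closed ball $B_{\rho(q)}(q)$ lies in $B^\circ$. On this ball $\rho\ge\frac12\rho(q)$, and hence $\mc R\le4\rho(q)^{-2}$.
\item[(ii)] Near $q$ there is a smooth function $\hat\eta$ with $0<\hat\eta\le\eta$ such that, at $q$,
$$\hat\eta=\eta,\qquad|\nabla\hat\eta|\le1,\qquad\square\hat\eta\ge-C/\rho .$$
\end{enumerate}
\end{lemma}
{\bf Proof.} (i) The inclusion holds because $\rho\le\eta/4\le(a-r)/4$. Along a unit-speed curve in $B$ we have $|\eta'|\le1$ almost everywhere, so
$$
|\rho'|\le\frac{\varphi+\frac14\eta\varphi|\nabla V|}{\Lambda}\le\frac14+\frac14 .
$$
Integrating along geodesics from $q$ gives the lower bound for $\rho$.

(ii) If $q=\fkz_o$, take $\hat\eta=\eta$, for which $\square\eta(q)=-4/a$. Otherwise let $s=\frac12\min\{r(q),\rho(q)\}$. Let $q'$ be the point at distance $s$ from $q$ on a minimizing geodesic from $\fkz_o$ to $q$. Since $q'$ is interior to this geodesic, the function
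$$\hat r=r(q')+d(q',\cdot)$$
is smooth near $q$. Also $\hat r\ge r$, with equality at $q$. By (i), $|Rm|\le s^{-2}$ between $q'$ and $q$, so $\square\hat r(q)\le C/s$. Put $\hat\eta=(a^2-\hat r^2)/(2a)$. At $q$ we have $|\nabla\hat\eta|=r/a\le1$ and
$$
\square\hat\eta=-\frac{1+r\square\hat r}{a}\ge-\frac Ca\Big(1+\frac rs\Big)\ge-\frac C\rho,
$$
because $r/s\le2a/\rho$. $\blacksquare$

\subsection{Bootstrapping in harmonic coordinates}

We now bound derivatives at the scale $\rho$. The argument takes place in the tangent space, so the injectivity radius of $M$ plays no role.

\begin{lemma}\label{reg}
On $B^\circ$,
$$
\sum_{j=0}^2\rho^{j+2}|\nabla^jRm|+\sum_{j=1}^4\rho^j|\nabla^jV|+\rho|\nabla\mc S|\le C.
$$
\end{lemma}
{\bf Proof.} Fix $q\in B^\circ$ and put $\rho_0=\rho(q)\le a/8$. By Lemma \ref{scale}, the metric $\rho_0^{-2}g$ satisfies $|Rm|\le4$ and $|\nabla V|\le2$ on its unit ball about $q$. Its exponential map is therefore a local diffeomorphism on the unit ball of $T_qM$. Pull back this metric, calling the result $h$, and pull back $J$, $V$ and $\xi=(\xi_1,\xi_2)$ as well. Then
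$$|V-V(q)|\le2,\qquad|dV|_h\le2,\qquad|\xi-p|\le b.$$
In the coordinates of Theorem \ref{JK}, the Laplacian of $h$ is $\mc L=\sum h^{kl}\p_k\p_l$. The equations \eqref{basic}, with the usual formula for the Ricci tensor in harmonic coordinates, become
\begin{align}
\mc LV&=-\rho_0^2K(\xi),\label{e1}\\
\mc L\xi_i-\la dV,d\xi_i\ra_h&=\rho_0^2\delta_{1i},\label{e2}\\
\mc Lh_{kl}&=2(\nabla_h^2V)^+_{kl}+Q_{kl}(h,\p h).\label{e3}
\end{align}
Here $Q$ is a universal polynomial in $h$, $h^{-1}$ and $\p h$. In what follows, ``bounded'' means bounded by $C$, and each interior estimate halves the radius of the coordinate ball.

Regard \eqref{e1} and \eqref{e2} as linear equations for $V-V(q)$ and $\xi_i-p_i$. Their leading coefficients are bounded in $C^{1,1/2}$, and their other coefficients and right-hand sides are bounded. The $W^{2,8}$ estimate and the Sobolev embedding show that
\begin{equation}\label{ind}
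h,\quad V-V(q),\quad \xi-p\qquad\mbox{are bounded in }C^{m,1/2}
\end{equation}
for $m=1$.

Suppose that \eqref{ind} holds for some $m\in\{1,2,3\}$. By \eqref{hyp} and the chain rule, $K(\xi)$ is bounded in $C^m$, hence in $C^{m-1,1/2}$. The Schauder estimates for \eqref{e1} and \eqref{e2} then bound $V-V(q)$ and $\xi-p$ in $C^{m+1,1/2}$. The tensor $J$ is orthogonal and parallel, and the Christoffel symbols are bounded in $C^{m-1,1/2}$, so $J$ is bounded in $C^{m,1/2}$. Thus the right-hand side of \eqref{e3} is bounded in $C^{m-1,1/2}$, and the Schauder estimate bounds $h$ in $C^{m+1,1/2}$.

Hence \eqref{ind} holds for $m=4$. This bounds, at the origin and with respect to $h$, the tensors $\nabla^jRm$ for $j\le2$, the tensors $\nabla^jV$ for $1\le j\le4$, and the differential of $K(\xi)$. Scaling back to $g$ proves the lemma. $\blacksquare$

\medskip
The next lemma passes smallness from a tensor to its derivative.

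\begin{lemma}\label{interp}
Let $T$ be a smooth tensor field on $B^\circ$, let $k\in\{1,2\}$, and let $0<\theta\le1$. If $\rho^k|T|\le C\theta^2$ and $\rho^{k+2}|\nabla^2T|\le C$ on $B^\circ$, then $\rho^{k+1}|\nabla T|\le C\theta$ on $B^\circ$, with a new constant $C$.
\end{lemma}
{\bf Proof.} Let $\gamma$ be a geodesic of length $s=\theta\rho(q)$ that starts at $q$ in a unit direction $Y$. Taylor's formula in a parallel frame and Lemma \ref{scale}(i) give
$$
s|\nabla_YT|(q)\le2\sup_\gamma|T|+\frac{s^2}2\sup_\gamma|\nabla^2T|\le C\theta^2\rho(q)^{-k}.
$$
Divide by $s$. $\blacksquare$

\section{Interior estimates by the maximum principle}\label{s4}

Put
$$\ep=\Lambda^{-1/8}<1.$$
We improve the bounds of \S\ref{s3} by powers of $\ep$, first for $V$ and then for $E$.

\subsection{Interior estimate of $\nabla V$}

\begin{prop}\label{propV}
On $B^\circ$ we have $\rho^j|\nabla^jV|\le C\ep$ for $j=1,2,3$.
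\end{prop}
{\bf Proof.} Let $q$ be a maximum point on $B$ of
$$F=\eta^2P+\mu\Lambda\varphi,$$
where $\mu>0$ will be chosen below. We claim that $F(q)\le C\Lambda$. If $\eta^2P$ vanishes at $q$, then $F(q)\le\mu\Lambda$. So we may assume that $q\in B^\circ$ and $P(q)>0$.

Take $\hat\eta$ from Lemma \ref{scale}. Then $\hat\eta^2P+\mu\Lambda\varphi$ has a local maximum at $q$. At this point
$$4\eta\la\nabla\hat\eta,\nabla P\ra\ge-\frac{\eta^2|\nabla P|^2}{2P}-8P,$$
so Lemma \ref{lemI} gives
\begin{align*}
\square(\hat\eta^2P)&\ge-8P+2\eta P\,\square\hat\eta-\tfrac12\eta^2\mc SP-2\eta^2\varphi\sqrt P\,|\nabla\mc S|\\
&\ge-C_1\Lambda\Big(\frac P\varphi+\sqrt P\Big).
\end{align*}
In the second line we used $\square\hat\eta\ge-C/\rho$, $|\nabla\mc S|\le C/\rho$, $\eta/\rho=\Lambda/\varphi\ge1$ and $\eta\le a/2$. The constant $C_1$ depends only on $a,b,\mathsf N$.

Choose $\mu=16(C_1+1)$. By \eqref{phi} and $\varphi\le1$, at $q$,
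$$
0\ge\square(\hat\eta^2P+\mu\Lambda\varphi)\ge\Lambda\Big(P-C_1\sqrt P-\frac{\mu\mathsf N}4\Big).
$$
Hence $P(q)\le C$, which proves the claim.

It follows that, everywhere on $B^\circ$,
$$\rho^2|\nabla V|^2=\frac{\eta^2P}{\Lambda^2}\le\frac C\Lambda=C\ep^8 .$$
By Lemma \ref{reg}, we may apply Lemma \ref{interp} to $\nabla V$ with $\theta=\ep^2$, and then to $\nabla^2V$ with $\theta=\ep$. We obtain $\rho^2|\nabla^2V|\le C\ep^2$ and $\rho^3|\nabla^3V|\le C\ep$. $\blacksquare$

\subsection{Interior estimate of $E$}

\begin{prop}\label{propE}
On $B^\circ$ we have $\rho|\nabla A|+\rho|E|\le C\ep^{1/4}$ and $\rho^2|\nabla E|\le C\ep^{1/8}$.
\end{prop}
{\bf Proof.} {\em Step 1. The error term in \eqref{eqA} is small.} By \eqref{rho} and \eqref{normE}, $\rho|\nabla A|+\rho|E|\le C$. Using \eqref{struct}, its first derivative, and the bounds for $Rm$ and $\nabla Rm$ in Lemma \ref{reg}, we get in turn
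\begin{equation}\label{crude}
\rho|\nabla\nu|\le C,\qquad\rho^2|\nabla E|\le C,\qquad\rho^2|\nabla^2A|\le C,\qquad\rho^3|\nabla^2E|\le C.
\end{equation}
Since $t=\la\nabla V,\nu\ra$ and $Ric=-(\nabla^2V)^+$, Proposition \ref{propV} gives
\begin{equation}\label{small}
\rho|t|+\rho^2|\nabla t|+\rho^2|Ric|+\rho^3|\nabla Ric|\le C\ep .
\end{equation}
Each term of $\sigma$ contains a factor $t$ or $Ric$. Hence $\rho^2|\sigma|+\rho^3|\nabla\sigma|\le C\ep$.

Let $G=|\nabla A|^2$, so that $G\le\rho^{-2}$ and $\square A=G+\sigma$. By Bochner's formula and $|\nabla^2A|^2\ge\frac14(\square A)^2$,
\begin{equation}\label{boch}
\begin{aligned}
\tfrac12\square G&\ge\tfrac14(G+\sigma)^2+\la\nabla A,\nabla G+\nabla\sigma\ra+Ric(\nabla A,\nabla A)\\
&\ge\tfrac14G^2-\rho^{-1}|\nabla G|-C\ep\rho^{-4}.
\end{aligned}
\end{equation}

\medskip\n{\em Step 2. The maximum principle.} Let $q$ be a maximum point of $\rho^2G$ on $B$. We may assume that the maximum is positive, so that $q\in B^\circ$. Take $\hat\eta$ from Lemma \ref{scale} and put $\hat\rho=\hat\eta\varphi/\Lambda$. By \eqref{rho} and Proposition \ref{propV}, at $q$,
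\begin{align*}
\rho|\nabla\log\hat\rho|&\le\frac\rho\eta+\frac14\rho|\nabla V|\le C\ep,\\
\rho^2\square\log\hat\rho&\ge-C\frac\rho\eta-\frac{\rho^2}{\eta^2}-\frac{\mathsf N}4\rho^2\ge-C\ep .
\end{align*}
The function $\log G+2\log\hat\rho$ has a local maximum at $q$. Therefore, at $q$,
\begin{align*}
|\nabla G|&=2G|\nabla\log\hat\rho|\le C\ep\rho^{-3},\\
\square G&\le G\big(4|\nabla\log\hat\rho|^2-2\square\log\hat\rho\big)\le C\ep\rho^{-4}.
\end{align*}
Now \eqref{boch} gives $\rho^4G^2\le C\ep$ at $q$, and hence on all of $B^\circ$.

Thus $\rho|\nabla A|\le C\ep^{1/4}$. By \eqref{normE} and \eqref{small}, also $\rho|E|\le C\ep^{1/4}$. The bound for $\nabla E$ follows from \eqref{crude} and Lemma \ref{interp} with $\theta=\ep^{1/8}$. $\blacksquare$

\section{Curvature estimates near divisors}\label{s5}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $u\in\mc C^\infty(\Delta,v)$, and let $\ell$ be an edge of $\Delta$, with coordinates as in \S\ref{s1}. Let $D_b(p)$ be a Euclidean disk centered at $p\in\ell$ that meets $\p\Delta$ only in $\ell^\circ$. Let $B_a(\fkz_o)$ be a closed geodesic ball whose image under $\tau_f$ lies in $D_b(p)$. Assume that
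$$\|\mc S(u)\|_{C^3(D_b(p)\cap\bar\Delta)}\le\mathsf N.$$
Then there is a constant $\mathsf C=\mathsf C(a,b,\mathsf N)$ such that, on $B_{a/2}(\fkz_o)$,
\begin{equation}\label{full}
\frac{W^{1/2}}{\max\limits_{B_a(\fkz_o)}W^{1/2}}
\Big(\sum_{j=0}^2|\nabla^jRm|^{\frac2{j+2}}+|\nabla\mc S|^2+\Psi\Big)a^2\le\mathsf C .
\end{equation}
If in addition $|\mc S(u)|\ge\delta>0$ on $D_b(p)\cap\bar\Delta$, then there is a constant $\mathsf C'=\mathsf C'(a,b,\delta,\mathsf N)$ such that, on $B_{a/2}(\fkz_o)$,
\begin{equation}\label{CLS}
\frac{W^{1/2}}{\max\limits_{B_a(\fkz_o)}W^{1/2}}
\Big(\mc K+\big|\nabla\log|\mc S|\big|^2+\Psi\Big)a^2\le\mathsf C' .
\end{equation}
\end{theorem}

\begin{remark}
The estimate \eqref{CLS} is the conclusion of \cite[Theorem 7.1]{CLS1}, with the same dependence of the constant. That theorem also assumes that $\fkz_o\in Z_\ell$ and that $(u|_\ell)''\ge\mathsf N^{-1}$ on $D_b(p)\cap\ell$. Neither assumption is needed here. Conventions that multiply $g$ by a fixed factor only rescale $a$ and the constants.
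\end{remark}

\n{\bf Proof of Theorem \ref{main}.} The hypotheses are those of \eqref{hyp}, so \S\ref{s3} and \S\ref{s4} apply. By \eqref{RmE}, Proposition \ref{propE} and $\rho\le a/(2\Lambda)$,
$$
\rho^2|Rm|\le C\big(\ep^{1/8}+\ep^{1/2}+\Lambda^{-2}\big)\le C\ep^{1/8}.
$$
Combining this with Propositions \ref{propV} and \ref{propE}, we obtain
$$
\rho^2\mc R\le C\ep^{1/8}=C\Lambda^{-1/64}\qquad\mbox{on }B^\circ .
$$
If $\Lambda>4$, then by the definition of $\Lambda$ we have $\rho^2\mc R=1$ at some point of $B^\circ$, and so $1\le C\Lambda^{-1/64}$. In every case, therefore, $\Lambda\le C$.

On $B_{a/2}(\fkz_o)$ we have $\eta\ge3a/8$, so
$$
\frac{W^{1/2}}{\max_BW^{1/2}}\,a^2=\varphi^2a^2\le\frac{64}9\Lambda^2\rho^2\le C\rho^2 .
$$
By Lemma \ref{reg}, the expression in parentheses in \eqref{full} is at most $C\rho^{-2}$. This proves \eqref{full}. Finally, $\mc K\le C\sum_{j=0}^2|\nabla^jRm|^{2/(j+2)}$, and $|\mc S|\ge\delta$ gives $|\nabla\log|\mc S||^2\le\delta^{-2}|\nabla\mc S|^2$. Hence \eqref{full} implies \eqref{CLS}. $\blacksquare$

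\end{document}
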